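\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Reff}{\mathcal{R}_{\mathrm{eff}}}
\newcommand{\oto}{\leftrightarrow}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Recurrence and transience in increasing environments]{Short proofs of recurrence and transience for \\ random walks in increasing environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_t\uparrow c_\infty$ be deterministic conductances on a countable set, and consider the walk whose step at time $t$ is governed by $c_t$.
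Li and Park proved that this walk is almost surely recurrent if $c_\infty$ is recurrent, and almost surely transient if $c_0$ is transient.
We give short proofs of both theorems by following an energy along the backward equation of the walk.
For recurrence, the only estimate needed is that the mean minimizes the mean squared deviation.
For transience, we expand a single square.
The proofs do not assume local finiteness, and they recover Li and Park's bound on the expected number of visits and the positivity of the escape probability.
We then deduce the continuous-time theorems from the discrete-time estimates.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Fix a sequence of conductances $c_0,c_1,\dots$ on a countable set, and let a walker use $c_t$ to choose its step at time $t$.
If the sequence is constant, effective resistance decides whether the walk is recurrent, and Rayleigh's principle says that raising conductances cannot turn a transient walk into a recurrent one; see~\cite{LyonsPeres}.
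For increasing sequences, it was conjectured that recurrence of the limit forces recurrence of the walk, by Dembo, Huang, and Sidoravicius~\cite[Conjecture 1.10]{DHS} for growing graphs and by Amir, Benjamini, Gurel-Gurevich, and Kozma~\cite[Conjecture 7.1]{ABGK} in general.
The latter authors also conjectured that transience of $c_0$ forces transience of the walk.
They proved both statements on the half-line and the first on trees.
Dembo, Huang, Morris, and Peres~\cite{DHMP} obtained transience under isoperimetric assumptions.

Li and Park~\cite{LiPark} proved both conjectures, and disproved their counterparts for decreasing conductances.
Their proof follows the law of the walk forward in time.
It represents each increase in conductance by a new parallel edge, adds up the net currents of the walk over all times, bounds the energy of the resulting flow through a double sum, and pairs this flow with a harmonic potential.
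Moumeni~\cite{Moumeni} gave a second proof of recurrence and transience, for locally finite graphs whose edges are all present from the start.
That proof compares the walk with a frozen one by summing the changes of the equilibrium potentials, which it controls with an inequality between two Dirichlet forms and a contraction of dual energies.

In this note we reprove the theorems for increasing conductances without constructing any flow or equilibrium potential.
Throughout, $V$ is a countable set with at least two elements.
By a \emph{network} we mean a symmetric function $c:V\times V\to[0,\infty)$ such that $\pi(v)=\sum_w c(v,w)$ is finite for every $v$.
Loops and vertices of infinite degree are allowed.
We fix deterministic networks $c_0\le c_1\le\cdots$ whose pointwise limit $c_\infty$ is also a network, and we write $\pi_t$ for the function $\pi$ of $c_t$.
Given $X_t=v$, the walk moves to $X_{t+1}=w$ with probability $c_t(v,w)/\pi_t(v)$, and it stays at $v$ if $\pi_t(v)=0$.
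The starting vertex is arbitrary.

\begin{theorem}[{\cite[Theorem 1.6]{LiPark}}]\label{thm:rec}
If $c_\infty$ is irreducible and recurrent, then almost surely $(X_t)$ visits every vertex infinitely often.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{LiPark}}]\label{thm:trans}
If $c_0$ is irreducible and transient, then for every $x\in V$,
\begin{equation}\label{eq:green}
\sum_{t=0}^\infty\frac{\P(X_t=x)}{\pi_t(x)}\le 2\Reff^{c_0}(x\oto\infty).
\end{equation}
In particular, the expected number of visits to $x$ is at most $2\pi_\infty(x)\Reff^{c_0}(x\oto\infty)$, and almost surely every vertex is visited finitely often.
Moreover, the walk started at $x$ has positive probability of never coming back to $x$.
\end{theorem}

The idea is to read time backward.
In that direction the conductances decrease, while hitting probabilities and occupation times evolve by averaging over neighbors, and neither operation raises energy.
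For recurrence this becomes immediate once the two ends of each edge are evaluated at consecutive times.
If $u_t$ is the averaged function, we use
\[
Q_t=\sum_{v,w}c_t(v,w)\bigl(u_t(v)-u_{t+1}(w)\bigr)^2.
\]
Since $u_t(v)$ is the mean of the values $u_{t+1}(w)$, replacing it by $u_{t+2}(v)$ can only increase the sum, and the new sum is at most $Q_{t+1}$.
For transience we follow the ordinary Dirichlet energy of the expected occupation time.

\begin{remark}\label{rmk:credit}
The ingredients have precedents.
Energies that couple two consecutive times go back to the work of Goles and Olivos~\cite{GO} on threshold dynamics; see also Tamuz and Tessler~\cite{TT}.
Amir, Arieli, Ashkenazi-Golan, and Peretz~\cite{AAAP} use this same quadratic expression, with fixed weights, for a variant of DeGroot averaging.
Our contribution is to apply it to the backward equation, where it is also monotone under the change of environment.
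The computation in Lemma~\ref{lem:energy} is the classical one for Jacobi iteration.
That lemma is the analog for functions of the flow bound in~\cite[Lemma 2.3]{LiPark}, and without its source term it is dual to the contraction used in~\cite{Moumeni}.
The idea of proving positive escape probability by first running the walk on $c_0$ for a long time is from~\cite{LiPark}.
No result of these papers is used in our proofs.
\end{remark}

The same estimates cover continuous time.
Here the networks $c_t\uparrow c_\infty$ are indexed by real $t\ge0$, the walk jumps from $v$ to $w\ne v$ at rate $c_t(v,w)$, and $\zeta\in(0,\infty]$ denotes its explosion time.

\begin{theorem}[{\cite[Theorem 1.11]{LiPark}}]\label{thm:ctrec}
If $c_\infty$ is irreducible and recurrent, then almost surely $\zeta=\infty$ and the continuous-time walk visits every vertex at arbitrarily large times.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.12]{LiPark}}]\label{thm:cttrans}
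If $c_0$ is irreducible and transient, then for every vertex $x$, both the time spent at $x$ before $\zeta$ and the number of visits to $x$ before $\zeta$ have finite expectation.
\end{theorem}

\subsection{Section overview}
Section~\ref{sec:prelim} recalls the standard facts about a fixed network that we need, and proves the two energy estimates.
Section~\ref{sec:inc} deduces Theorems~\ref{thm:rec} and~\ref{thm:trans}.
A reader interested only in recurrence needs just Dirichlet's principle and Lemmas~\ref{lem:all} and~\ref{lem:twotime} before the first proof of that section.
Section~\ref{sec:ct} treats continuous time, and Section~\ref{sec:open} recalls a question that our method does not answer.

\section{Preliminaries}\label{sec:prelim}
\subsection{Review of electrical networks}
The facts in this subsection are classical; see~\cite[Chapters 2 and 6]{LyonsPeres}.
Let $c$ be a network with transition operator $P$.
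The \emph{energy} of $f:V\to\mathbb{R}$ is
\[
\En(f)=\frac12\sum_{v,w}c(v,w)\bigl(f(v)-f(w)\bigr)^2\in[0,\infty].
\]
It increases with $c$ and does not depend on the loops.

Suppose $c$ is irreducible.
The effective resistance from $x$ to infinity is $\Reff^c(x\oto\infty)=\pi(x)^{-1}\sum_{k\ge0}P^k(x,x)$, and it is finite exactly when $c$ is transient.
Dirichlet's principle states that
\begin{equation}\label{eq:dirichlet}
\Reff^c(x\oto\infty)^{-1}=\inf\{\En(f): f\text{ has finite support},\ f(x)=1\}.
\end{equation}
This does not require local finiteness, since identifying all vertices outside a finite set produces a finite network.

For transience we also use the space $\ell^2(\pi)$, with inner product $\ip{f}{g}=\sum_v\pi(v)f(v)g(v)$.
On it, $P$ is self-adjoint with norm at most $1$, and $\En(f)=\ip{f}{(I-P)f}$.
Finitely supported functions are dense in $\ell^2(\pi)$, so for transient $c$, \eqref{eq:dirichlet} gives
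\begin{equation}\label{eq:pointwise}
f(x)^2\le\Reff^c(x\oto\infty)\,\En(f)\qquad\text{for all }f\in\ell^2(\pi).
\end{equation}

\subsection{Basic observations}
Write $P_t$ and $\En_t$ for the transition operator and energy of $c_t$.
Let $\P_{t,v}$ and $\E_{t,v}$ refer to the walk started from $v$ at time $t$.
Let $\tau_A$ be the first time, the starting time included, at which the walk is in $A\subseteq V$, and put $\tau_x=\tau_{\{x\}}$.

\begin{lemma}\label{lem:all}
If $c_\infty$ is irreducible, then almost surely either every vertex is visited infinitely often or none is.
\end{lemma}
\begin{proof}
Suppose $c_\infty(v,w)>0$, and choose $s$ with $c_s(v,w)>0$.
After time $s$, each visit to $v$ is followed by a step to $w$ with conditional probability at least $c_s(v,w)/\pi_\infty(v)$.
By the conditional Borel--Cantelli lemma, infinitely many visits to $v$ almost surely entail infinitely many visits to $w$.
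Now use irreducibility.
\end{proof}

The next lemma is the estimate behind recurrence.

\begin{lemma}\label{lem:twotime}
Let $f:V\to\mathbb{R}$ be bounded and let $x\in A\subseteq V$.
For all $0\le s<T$ and $y\in V$,
\[
c_s(x,y)\bigl(f(x)-\E_{s+1,y}f(X_{\tau_A\wedge T})\bigr)^2\le 2\En_\infty(f).
\]
\end{lemma}
\begin{proof}
Put $u_t(v)=\E_{t,v}f(X_{\tau_A\wedge T})$ for $0\le t\le T$, and $u_{T+1}=f$.
For $0\le t\le T$ let
\[
Q_t=\sum_{v,w}c_t(v,w)\bigl(u_t(v)-u_{t+1}(w)\bigr)^2\in[0,\infty].
\]
Let $t<T$.
If $v\in A$, then $u_t(v)=f(v)=u_{t+2}(v)$.
If $v\notin A$ and $\pi_t(v)>0$, then by the Markov property $u_t(v)$ is the mean of $u_{t+1}$ with weights $c_t(v,\cdot)$, so it minimizes $z\mapsto\sum_w c_t(v,w)(z-u_{t+1}(w))^2$.
Vertices with $\pi_t(v)=0$ contribute nothing.
Hence
\[
Q_t\le\sum_{v,w}c_t(v,w)\bigl(u_{t+2}(v)-u_{t+1}(w)\bigr)^2\le Q_{t+1},
\]
where the second inequality follows by exchanging $v$ and $w$ and using $c_t\le c_{t+1}$.
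Thus $Q_s\le Q_T=2\En_T(f)\le2\En_\infty(f)$.
The left side of the lemma is the $(x,y)$ term of $Q_s$.
\end{proof}

The corresponding estimate for transience concerns the expected occupation time.

\begin{lemma}\label{lem:energy}
Suppose $c_0$ is irreducible.
Fix $x\in V$ and $T\ge0$, and for $0\le t\le T$ let
\[
g_t(v)=\E_{t,v}\sum_{k=t}^{T-1}\frac{\ind{X_k=x}}{\pi_k(x)}.
\]
Then $g_t\in\ell^2(\pi_t)$ and $\En_t(g_t)\le2g_t(x)$.
\end{lemma}
\begin{proof}
We use backward induction from $g_T=0$.
Let $t<T$ and work in $\ell^2(\pi_t)$.
This space contains $g_{t+1}$, because $\pi_t\le\pi_{t+1}$, so it also contains $g_t=P_tg_{t+1}+1_x/\pi_t(x)$.
With $d=g_t-g_{t+1}$ we have $(I-P_t)g_{t+1}=1_x/\pi_t(x)-d$, and therefore
\[
\En_t(g_t)-\En_t(g_{t+1})=2\ip{d}{(I-P_t)g_{t+1}}+\ip{d}{(I-P_t)d}=2d(x)-\ip{d}{(I+P_t)d}\le2d(x).
\]
It remains to add $\En_t(g_{t+1})\le\En_{t+1}(g_{t+1})\le2g_{t+1}(x)$.
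\end{proof}

\section{Increasing recurrence and transience}\label{sec:inc}
We begin with recurrence.

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Let $x$ be the starting vertex, and let $f$ have finite support with $f(x)=1$.
On the event $\{\tau_x=\infty\}$, Lemma~\ref{lem:all} shows that almost surely no vertex is visited infinitely often, so $f(X_T)=0$ for all large $T$.
Thus $f(X_{\tau_x\wedge T})\to\ind{\tau_x<\infty}$ almost surely as $T\to\infty$.
Lemma~\ref{lem:twotime} with $A=\{x\}$ and bounded convergence give
\[
c_s(x,y)\,\P_{s+1,y}(\tau_x=\infty)^2\le2\En_\infty(f)\qquad\text{for all $s$ and $y$.}
\]
Since $c_\infty$ is recurrent, the right side can be made arbitrarily small by~\eqref{eq:dirichlet}.
So whenever the walk leaves $x$, at any time and along any available edge, it almost surely comes back.
It therefore visits $x$ infinitely often, and by Lemma~\ref{lem:all} it visits every vertex infinitely often.
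\end{proof}

For transience, the bound~\eqref{eq:green} comes from combining Lemma~\ref{lem:energy} with~\eqref{eq:pointwise}.
The same combination bounds the energy of $g_t$ uniformly in $t$ and $T$.
A function of bounded energy is small at a typical endpoint of a long walk on $c_0$, as we check in Lemma~\ref{lem:static} below, and this yields an escape route.

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Write $R=\Reff^{c_0}(x\oto\infty)$, and let $g_t$ be as in Lemma~\ref{lem:energy}.
Since $g_t\in\ell^2(\pi_t)\subseteq\ell^2(\pi_0)$, that lemma and~\eqref{eq:pointwise} give
\[
g_t(x)^2\le R\,\En_0(g_t)\le R\,\En_t(g_t)\le2R\,g_t(x).
\]
Hence
\begin{equation}\label{eq:uniform}
g_t(x)\le2R\qquad\text{and}\qquad\En_0(g_t)\le4R\qquad\text{for all }0\le t\le T.
\end{equation}
By the strong Markov property at $\tau_x$, we have $g_0(v)\le\max_t g_t(x)\le2R$ for every $v$.
Letting $T\to\infty$ proves~\eqref{eq:green}, and the claims about the number of visits follow from $\pi_t\le\pi_\infty$.

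For the last assertion, let $(Y_k)$ be the walk on the fixed network $c_0$ started at $x$, and let $q>0$ be the probability that it never returns.
Put $h_n(v)=\P_{n,v}(\tau_x<\infty)$.
For $T\ge n$ we have $\P_{n,v}(\tau_x<T)\le\pi_\infty(x)g_n(v)$.
Apply Lemma~\ref{lem:static} to $g_n$, use~\eqref{eq:uniform}, and let $T\to\infty$ to obtain
\[
\E\,h_n(Y_n)\le2\pi_\infty(x)\sqrt{R\,r_n}.
\]
As $r_n\to0$, we may fix $n\ge1$ with $\E\,h_n(Y_n)<q$.
Then $h_n(Y_n)$ cannot equal $1$ almost surely on the event that $Y$ never returns.
So $c_0$ has a path $x,v_1,\dots,v_n$ with all $v_i\ne x$ and $h_n(v_n)<1$.
Since $c_t\ge c_0$, the walk $(X_t)$ started at $x$ follows this path with positive probability.
It then avoids $x$ forever with probability $1-h_n(v_n)>0$.
\end{proof}

\begin{lemma}\label{lem:static}
Let $c$ be an irreducible transient network, and let $r_n=\pi(x)^{-1}\sum_{k\ge2n}P^k(x,x)$.
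Then $r_n\to0$, and $(P^nf)(x)^2\le r_n\En(f)$ for all $f\in\ell^2(\pi)$.
\end{lemma}
\begin{proof}
The numbers $r_n$ are tails of a convergent series.
Let $\phi=P^n1_x/\pi(x)$, so that $(P^nf)(x)=\ip{\phi}{f}$.
For $0<\lambda<1$ the operator $I-\lambda P$ is positive and invertible, so by Cauchy--Schwarz,
\[
\ip{\phi}{f}^2\le\ip{\phi}{(I-\lambda P)^{-1}\phi}\,\ip{f}{(I-\lambda P)f}.
\]
The first factor on the right is $\pi(x)^{-1}\sum_{k\ge0}\lambda^kP^{2n+k}(x,x)\le r_n$.
Let $\lambda\uparrow1$.
\end{proof}

\section{Continuous time}\label{sec:ct}
We reduce to discrete time by conditioning on a Poisson clock, as Li and Park do for the constant-speed walk~\cite[Remark 1.13]{LiPark}.
Here the jump rate depends on the vertex, so we first equalize it with loops that increase in time.
We may assume that the networks $c_t$ themselves have no loops.

Start the walk at time $s$ in a finite set $B$, and let $\Lambda(t)=1+\sum_{v\in B}\pi_t(v)$.
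Form $\hat c_t$ from $c_t$ by adding at each $v\in B$ a loop of conductance
\[
\Lambda(t)-\pi_t(v)=1+\sum_{w\in B\setminus\{v\}}\pi_t(w).
\]
The networks $\hat c_t$ increase to a limiting network and have the same energies as the $c_t$.
Each vertex of $B$ has total conductance $\Lambda(t)$ in $\hat c_t$.
Put $s_0=s$, and let $s_1<s_2<\cdots$ be a Poisson process of intensity $\Lambda(t)$ on $(s,\infty)$.
A walker that takes one step of $\hat c_{s_k}$ at each time $s_k$, $k\ge1$, jumps from $v\in B$ to $w\ne v$ at rate $c_t(v,w)$.
It is therefore a copy of the continuous-time walk until it leaves $B$.
Let $Z_k$ be its position just before $s_k$.
Given the clock, $(Z_k)_{k\ge1}$ is a discrete-time walk, started at time $1$, in the increasing environment $(\hat c_{s_k})_{k\ge0}$.

\begin{proof}[Proof of Theorem~\ref{thm:ctrec}]
Suppose $c_s(x,y)>0$, and start the walk from $y$ at time $s$.
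Let $f$ have finite support with $f(x)=1$, and take $B=\operatorname{supp}f\cup\{y\}$ and $A=\{x\}\cup B^c$.
By Lemma~\ref{lem:all}, $Z$ almost surely hits $A$.
Apply Lemma~\ref{lem:twotime} given the clock, and let $T\to\infty$.
This shows that the walk leaves $B$ before hitting $x$ with probability at most $(2\En_\infty(f)/c_s(x,y))^{1/2}$.
By~\eqref{eq:dirichlet}, the walk almost surely hits $x$ after finitely many jumps.

All holding times are almost surely finite, since $\pi_t(v)\uparrow\pi_\infty(v)>0$.
So the walk started at $x$ returns to $x$ infinitely often before $\zeta$.
Given the past, each stay at $x$ stochastically dominates an exponential time of rate $\pi_\infty(x)$.
Hence $\zeta=\infty$, and $x$ is visited at arbitrarily large times.
The argument of Lemma~\ref{lem:all}, applied to the successive departures from a vertex, extends this to all vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cttrans}]
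Take $s=0$, let $B$ contain $x$ and the starting vertex, and let $\sigma_B$ be the exit time from $B$.
By~\eqref{eq:dirichlet}, the resistance from $x$ to infinity in $\hat c_{s_1}$ is at most that in $c_0$.
The compensation formula for the Poisson clock, followed by~\eqref{eq:green} applied given the clock, yields
\[
\E\int_0^{\sigma_B}\ind{X_t=x}\,dt\le\E\sum_{k\ge1}\frac{\ind{Z_k=x}}{\Lambda(s_k)}\le2\Reff^{c_0}(x\oto\infty).
\]
As $B\uparrow V$ we have $\sigma_B\uparrow\zeta$, so the same bound holds for the expected time spent at $x$ before $\zeta$.
The walk leaves $x$ at rate at most $\pi_\infty(x)$, so the expected number of visits is at most $1+2\pi_\infty(x)\Reff^{c_0}(x\oto\infty)$.
\end{proof}

\section{Open questions}\label{sec:open}
Our estimates compare the changing environment with one fixed network, either $c_0$ or $c_\infty$, and they do not register how fast the conductances grow.
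They therefore do not address the following comparison between two changing environments, which is also left open in~\cite[Section 7]{LiPark}.

\begin{question}[{\cite[Conjecture 1.8]{DHS}}]
Let $G_t\subseteq G_t'$ be two deterministic increasing sequences of graphs with uniformly bounded degrees, and start a walk on each from the same vertex $x$.
If the walk on $(G_t)$ almost surely visits $x$ finitely often, does the walk on $(G'_t)$ do so as well?
\end{question}

\end{document}
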